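\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\avg}[1]{\langle #1 \rangle}

\begin{document}
\title[A short proof of replica symmetry in the RFIM]{A short proof of replica symmetry in the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of Chatterjee's theorem that the overlap in the Gaussian random field Ising model converges to a constant, in every dimension, at every temperature and for all but countably many field strengths. One integration by parts replaces the thermal concentration of the field energy and the Ghirlanda--Guerra identities.
\end{abstract}

\maketitle

\section{Introduction}
Fix $d\ge 1$, and write $V_n := \{1,\ldots,n\}^d\subset\zz^d$ and $N:=n^d$. Attach independent standard Gaussian variables $g_x$ to the sites. At inverse temperature $\beta>0$ and field strength $h>0$, the Gibbs measure of the random field Ising model (RFIM) gives a configuration $\sigma\in\{-1,1\}^{V_n}$ the probability
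\[
\frac{1}{Z_n}\exp\biggl(\beta\sum_{x\sim y}\sigma_x\sigma_y + h\sum_x g_x\sigma_x\biggr).
\]
Here the first sum runs over the nearest-neighbor bonds of $V_n$, and $Z_n$ is the normalizing constant. We write $\avg{\cdot}$ for Gibbs averages and $\ee$ for averages over the $g_x$.

The model goes back to Imry and Ma \cite{im75}. Their predictions were confirmed by Bricmont and Kupiainen \cite{bk88}, who showed that ferromagnetic order survives a weak random field when $d\ge3$, and by Aizenman and Wehr \cite{aw90}, who showed that it does not when $d=2$. A separate question is whether the model has a spin glass phase. Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{krz10} argued that it has none, by showing that the spin glass susceptibility is bounded by the ferromagnetic one.

To make this question precise, take two independent samples $\sigma^1,\sigma^2$ (called \emph{replicas}) from the same Gibbs measure, and form their \emph{overlap}
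\[
R_{1,2} := \frac1N\sum_x\sigma^1_x\sigma^2_x.
\]
Replica symmetry means that $R_{1,2}$ is asymptotically deterministic. Chatterjee \cite{ch15} proved that this is the case.

\begin{thm}[Chatterjee]\label{mainthm}
There is a Lebesgue null set $A\subseteq(0,\infty)^2$, with $\{h:(\beta,h)\in A\}$ countable for every $\beta$, that has the following property. If $(\beta,h)\notin A$, then for some constant $q_{\beta,h}\in[0,1]$,
\[
\lim_{n\to\infty}\ee\avg{(R_{1,2}-q_{\beta,h})^2}=0.
\]
\end{thm}

In terms of the field energy $H_n:=N^{-1}\sum_x g_x\sigma_x$, the proof in \cite{ch15} has four steps.
\begin{enumerate}
\item[(a)] $\avg{H_n}$ converges to a constant, by convexity of the free energy.
\item[(b)] $R_{1,2}$ is close to $\avg{R_{1,2}}$, by the FKG inequality \cite{fkg71}.
\item[(c)] $H_n$ is close to $\avg{H_n}$, by an estimate on fourth derivatives of $\log Z_n$.
\item[(d)] Steps (a) and (c) yield the Ghirlanda--Guerra identities \cite{gg98}. Two of these, on three and four replicas, are combined with (b).
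\end{enumerate}
Chen and Panchenko \cite{cp17} shortened (b) and (c), which gives the simplest earlier proof that I know of. Auffinger and Chen \cite{ac18} gave a general approach to concentration statements like (c). The extensions to other models in \cite{it17, iu19, rv18} retain step (d). A recent preprint of Itoi and Sakamoto \cite{is26} proposes a different route, for couplings of either sign. It maximizes the overlap over boundary conditions, identifies the maximum by an interpolation in the random field, and then applies a correlation inequality of Tasaki.

The point of this note is that steps (c) and (d) can be dropped. Integrating by parts in $\ee[\avg{H_n}(\avg{R_{1,2}}-q)]$ relates the fluctuations of $\avg{R_{1,2}}$ directly to those of $\avg{H_n}$, and the error is bounded by the quantity already estimated in (b). The outcome is an inequality in finite volume, Lemma \ref{keylmm}, which reduces the theorem to (a). The tools are the law of large numbers, convexity and first order Gaussian integration by parts. No concentration inequality or Hermite polynomial is needed.

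The integration by parts is itself of a familiar kind. It is the computation behind the four-replica identity of Guerra \cite{gu96}, and Contucci and Giardin\`a \cite{cg07} have separated the identities that come from disorder fluctuations from those that come from thermal ones. What I have not found in earlier work is the observation that, for positively correlated spins, this one computation is enough.

\section{Proof}
Let $\psi_n:=N^{-1}\log Z_n$, a random function of $(\beta,h)$. A prime denotes the derivative in $h$, so that $\psi_n'=\avg{H_n}$, and $\|X\|:=(\ee X^2)^{1/2}$. The first three lemmas are classical, and their proofs are included so that nothing has to be quoted.

\begin{lmm}\label{limlmm}
For all $\beta,h>0$, $\psi_n$ converges in $L^2$ to a constant $p=p(\beta,h)$.
\end{lmm}
\begin{proof}
Fix $k\ge1$, and cut $V_n$ into blocks along the hyperplanes $x_i=jk+\frac12$, where $1\le i\le d$ and $j\in\zz$. At most $dN/k$ bonds are cut, so deleting them changes $\psi_n$ by at most $\beta d/k$. After the deletion, $\log Z_n$ is a sum of independent terms, one for each block, with $L^2$ norms bounded uniformly in $n$. Of these, $\lfloor n/k\rfloor^d$ come from full cubes and have the law of $k^d\psi_k$, and there are $O(n^{d-1})$ others. The $L^2$ law of large numbers therefore gives
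\begin{equation}\label{block}
\limsup_{n\to\infty}\|\psi_n-\ee\psi_k\|\le \frac{\beta d}{k}.
\end{equation}
By the triangle inequality, $|\ee\psi_k-\ee\psi_l|\le\beta d/k+\beta d/l$ for all $k$ and $l$. So $\ee\psi_k$ has a finite limit $p$, and letting $k\to\infty$ in \eqref{block} shows that $\|\psi_n-p\|\to0$.
\end{proof}

Each $\psi_n$ is convex in $(\beta,h)$, since $Z_n$ is a sum of exponentials of linear functions. Hence $p=\lim\ee\psi_n$ is convex, and so continuous, on $(0,\infty)^2$. As in \cite{ch15}, we take $A$ to be the set where $p'$ fails to exist.

\begin{lmm}\label{derlmm}
The set $A$ is Lebesgue null, and $\{h:(\beta,h)\in A\}$ is countable for every $\beta$. Outside $A$, $\psi_n'\to p'$ in $L^2$.
\end{lmm}
\begin{proof}
A convex function of one variable is differentiable off a countable set. The two one-sided derivatives of $p$ in $h$ are pointwise limits of continuous functions, so $A$ is a Borel set, and it is null by Fubini's theorem.

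Now let $(\beta,h)\notin A$ and $0<\varepsilon<h$, and omit $\beta$ from the notation. By convexity, $\psi_n'(h)$ lies between the two quotients $(\psi_n(h+\delta)-\psi_n(h))/\delta$ with $\delta=\pm\varepsilon$. So Lemma \ref{limlmm} gives
\[
\limsup_{n\to\infty}\|\psi_n'(h)-p'(h)\|\le\sum_{\delta=\pm\varepsilon}\biggl|\frac{p(h+\delta)-p(h)}{\delta}-p'(h)\biggr|,
\]
and the right side tends to zero with $\varepsilon$.
\end{proof}

Put $m_x:=\avg{\sigma_x}$ and $c_{xy}:=\avg{\sigma_x\sigma_y}-m_xm_y$. We need only the two-point case of the FKG inequality. The proof below uses the duplicate variables of Percus and Lebowitz (see \cite{le74}).

\begin{lmm}\label{poslmm}
For every realization of the field, $c_{xy}\ge0$ for all $x,y\in V_n$.
\end{lmm}
\begin{proof}
Let $s:=(\sigma^1+\sigma^2)/2$ and $t:=(\sigma^1-\sigma^2)/2$. Then $c_{xy}=2\avg{t_xt_y}$, and the pair of replicas has weight
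\[
\exp\biggl(2\beta\sum_{u\sim v}s_us_v+2h\sum_u g_us_u\biggr)\exp\biggl(2\beta\sum_{u\sim v}t_ut_v\biggr).
\]
Fix $s$. Then $t_u=0$ where $s_u\ne0$, and $t_u$ ranges freely over $\pm1$ elsewhere, so every monomial in $t$ has a nonnegative sum over $t$. The second exponential is a power series in $t$ with nonnegative coefficients. Hence $\avg{t_xt_y}\ge0$.
\end{proof}

We come to the main step. In its proof, the bounds \eqref{chi} and \eqref{thermal} are step (b) in the form given by Chen and Panchenko \cite[Sections 3 and 4]{cp17}, and \eqref{key} takes the place of steps (c) and (d).

\begin{lmm}\label{keylmm}
Let $Y_n:=1-\psi_n'/h$. For all $n\ge1$, all $\beta,h>0$ and every real number $q$,
\[
\ee\avg{(R_{1,2}-q)^2}\le\ee(Y_n-q)^2+\frac{6}{h\sqrt N}.
\]
\end{lmm}
\begin{proof}
Define
\[
Q:=\avg{R_{1,2}}=\frac1N\sum_x m_x^2,\qquad \chi:=\frac1{N^2}\sum_{x,y}c_{xy}.
\]
We use the formula $\ee(g_xf)=\ee(\partial f/\partial g_x)$, valid for smooth bounded $f$ with bounded gradient. Since $\partial m_y/\partial g_x=hc_{xy}$ and $|m_y|\le1$, the choice $f=m_y$ gives
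\begin{equation}\label{chi}
\ee\chi=\frac{1}{hN^2}\,\ee\biggl(\sum_x g_x\sum_y m_y\biggr)\le\frac1{hN}\,\ee\biggl|\sum_x g_x\biggr|\le\frac1{h\sqrt N}.
\end{equation}
Since $c_{xy}\ge0$ by Lemma \ref{poslmm},
\begin{equation}\label{thermal}
\avg{(R_{1,2}-Q)^2}=\frac1{N^2}\sum_{x,y}c_{xy}\bigl(\avg{\sigma_x\sigma_y}+m_xm_y\bigr)\le2\chi.
\end{equation}

Next take $f=m_x(Q-q)$. As $c_{xx}=1-m_x^2$, this gives
\[
\frac1h\,\ee[g_xm_x(Q-q)]=\ee[(1-m_x^2)(Q-q)]+\frac2N\sum_y\ee(m_xm_yc_{xy}).
\]
Average over $x$. The average of $g_xm_x/h$ is $1-Y_n$, and that of $1-m_x^2$ is $1-Q$. Using $c_{xy}\ge0$ again, we get
\begin{equation}\label{key}
\ee[(Q-Y_n)(Q-q)]=\frac{2}{N^2}\sum_{x,y}\ee(m_xm_yc_{xy})\le2\,\ee\chi.
\end{equation}
Any real numbers $a,b$ satisfy $a^2\le b^2+2(a-b)a$. With $a=Q-q$ and $b=Y_n-q$, it follows from \eqref{key} that $\ee(Q-q)^2\le\ee(Y_n-q)^2+4\,\ee\chi$. Together with \eqref{thermal}, this yields
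\[
\ee\avg{(R_{1,2}-q)^2}=\ee\avg{(R_{1,2}-Q)^2}+\ee(Q-q)^2\le\ee(Y_n-q)^2+6\,\ee\chi,
\]
and \eqref{chi} bounds the last term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{derlmm}, the set $A$ has the stated properties, and for $(\beta,h)\notin A$ the variables $Y_n$ converge in $L^2$ to
\[
q_{\beta,h}:=1-\frac{p'(\beta,h)}{h}.
\]
Lemma \ref{keylmm} with $q=q_{\beta,h}$ now shows that $\ee\avg{(R_{1,2}-q_{\beta,h})^2}\to0$. In particular $q_{\beta,h}$ is the limit of $\ee\avg{R_{1,2}}=N^{-1}\sum_x\ee m_x^2$, so it lies in $[0,1]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aw90} M.~Aizenman and J.~Wehr (1990). Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} \textbf{130}, 489--528.

\bibitem{ac18} A.~Auffinger and W.-K.~Chen (2018). On concentration properties of disordered Hamiltonians. \emph{Proc. Amer. Math. Soc.} \textbf{146}, 1807--1815.

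\bibitem{bk88} J.~Bricmont and A.~Kupiainen (1988). Phase transition in the 3d random field Ising model. \emph{Comm. Math. Phys.} \textbf{116}, 539--572.

\bibitem{ch15} S.~Chatterjee (2015). Absence of replica symmetry breaking in the random field Ising model. \emph{Comm. Math. Phys.} \textbf{337}, 93--102. arXiv:1404.7178.

\bibitem{cp17} W.-K.~Chen and D.~Panchenko (2017). Some examples of quenched self-averaging in models with Gaussian disorder. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{53}, 243--258. arXiv:1409.2133.

\bibitem{cg07} P.~Contucci and C.~Giardin\`a (2007). The Ghirlanda--Guerra identities. \emph{J. Stat. Phys.} \textbf{126}, 917--931. arXiv:math-ph/0505055.

\bibitem{fkg71} C.~M.~Fortuin, P.~W.~Kasteleyn and J.~Ginibre (1971). Correlation inequalities on some partially ordered sets. \emph{Comm. Math. Phys.} \textbf{22}, 89--103.

\bibitem{gg98} S.~Ghirlanda and F.~Guerra (1998). General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity. \emph{J. Phys. A} \textbf{31}, 9149--9155.

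\bibitem{gu96} F.~Guerra (1996). About the overlap distribution in mean field spin glass models. \emph{Internat. J. Modern Phys. B} \textbf{10}, 1675--1684.

\bibitem{im75} Y.~Imry and S.-K.~Ma (1975). Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} \textbf{35}, 1399--1401.

\bibitem{it17} C.~Itoi (2017). Absence of replica symmetry breaking in the transverse and longitudinal random field Ising model. arXiv:1706.09543.

\bibitem{is26} C.~Itoi and Y.~Sakamoto (2026). Self-averaging of replica overlaps in the random field Edwards--Anderson model. arXiv:2606.18752.

\bibitem{iu19} C.~Itoi and Y.~Utsunomiya (2019). Absence of replica symmetry breaking in disordered FKG-Ising models under uniform field. arXiv:1910.03776.

\bibitem{krz10} F.~Krzakala, F.~Ricci-Tersenghi and L.~Zdeborov\'a (2010). Elusive spin-glass phase in the random field Ising model. \emph{Phys. Rev. Lett.} \textbf{104}, 207208.

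\bibitem{le74} J.~L.~Lebowitz (1974). GHS and other inequalities. \emph{Comm. Math. Phys.} \textbf{35}, 87--92.

\bibitem{rv18} J.~Roldan and R.~Vila (2018). Absence of replica symmetry breaking in finite fifth moment random field Ising model. arXiv:1811.07003.

\end{thebibliography}

\end{document}
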